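\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\xs}{x_1,\ldots,x_n}
\newcommand{\Ms}{M_1,\ldots,M_q}
\newcommand{\Fs}{F_1,\ldots,F_q}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}

\title{\sc A Short Proof that Simplicial Trees Have Sliding Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

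\begin{abstract}
Faridi proved that the facet ideal of a simplicial tree has sliding
depth. We give a short, self-contained proof, valid for all forests and
over every field. It rests on one exact sequence, which describes what
happens to Koszul homology when a generator is multiplied by a new
variable. The same argument filters each Koszul homology module by
polynomial rings.
\end{abstract}

The \emph{edge ideal} of a graph, introduced by Villarreal ([Vi]), has
one quadratic generator for each edge. Simis, Vasconcelos and Villarreal
([SVV]) proved that for a tree this ideal has sliding depth: if there are
$n$ variables and $q$ generators, then the $i$th Koszul homology module
has depth at least $n-q+i$. Faridi ([F]) defined trees among simplicial
complexes and extended the result to their \emph{facet ideals}. For
example, the tree made of two triangles $\{x,u,v\}$, $\{z,u,v\}$ and an
edge $\{y,z\}$ has facet ideal $(yz,zuv,uvx)$. She deduced that the Rees
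rings of such ideals are normal and Cohen-Macaulay.

The proof in [F], the only one known to us, follows the method of [SVV].
It removes a leaf, and then studies multiplication by the monomial of
that leaf on the Koszul homology of the remaining generators. The depths
of the kernel, image and cokernel are estimated by a second induction, on
the homological degree. The estimates are then carried to the full
polynomial ring by a six-term exact sequence of tensor products.
Disconnected complexes, which arise on the way, need a K\"unneth formula.

We give a proof (Theorem~\ref{main}) that needs none of these steps. Our
observation is that if $\ff=f_1,\ldots,f_p$ and $g$ lie in a ring $S$,
and $R=S[x]$, then there are short exact sequences
$$0\lra \HH_i(\ff,g;R)\lra \HH_i(\ff,xg;R)\lra \HH_i(\ff;S)\lra 0.$$
Both outer terms are Koszul homology modules of simpler sequences. The
left one has the same numbers of variables and generators as the middle
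one, and the right one has one fewer of each. So all three have the same
value of $n-q+i$, and the bound passes from the ends to the middle. A
leaf supplies the variable $x$, and a single induction finishes the proof.

Several ingredients come from earlier work. The two smaller ideals used
in the induction are essentially those of [F], which strips all the free
vertices from a leaf at once. For $i=0$ our sequence is the familiar
$$0\lra R/(I:x)\lra R/I\lra R/(I,x)\lra 0.$$
Induction on a free variable by way of $(I:x)$ and $(I,x)$ was used by
Van Tuyl and Villarreal ([VV]) and by Soleyman Jahan and Zheng ([SZ]) to
prove shellability and pretty cleanness. The description of leaves by
greatest common divisors is also taken from [SZ]. For general $i$, the
\emph{long} exact sequence attached to a product of two elements is
standard. What we add is that its connecting maps vanish here, and that
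this is enough to prove the theorem.

\section{Basic Setup}

Throughout, $k$ is a field, $R=k[\xs]$ and $\mm=(\xs)$. We identify the
vertices of a simplicial complex with variables of $R$.

\begin{definition}[facet ideal]
Let $\Delta$ be a simplicial complex with facets (maximal faces) $\Fs$,
and let $M_j$ be the product of the variables in $F_j$. The \emph{facet
ideal} of $\Delta$ is $\F(\Delta)=(\Ms)$.
\end{definition}

\begin{definition}[Koszul complex]
For a sequence $\ff=f_1,\ldots,f_p$ in a commutative ring $R$, the
\emph{Koszul complex} $\KK(\ff;R)$ is the exterior algebra over $R$ on
$e_1,\ldots,e_p$, with the differential given by $\partial e_j=f_j$ and
the Leibniz rule. Its homology modules are written $\HH_i(\ff;R)$. Up to
isomorphism they do not depend on the order of $\ff$.
\end{definition}

Appending an element $h$ to $\ff$ adds one exterior generator $e$. Each
element of $\KK(\ff,h;R)$ is then uniquely $a+eb$ with
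$a,b\in\KK(\ff;R)$, and
\begin{equation}\label{diff}
\partial(a+eb)=\partial a+hb-e\,\partial b .
\end{equation}

As in [F], the depth of a finitely generated $R$-module is measured after
localizing at $\mm$, and the zero module has depth $\infty$. We use two
elementary facts. First, the middle term of a short exact sequence has
depth at least the minimum of the depths of the two ends ([BH]
Proposition~1.2.9). Second, a module killed by a variable $x$ has the
same depth over $R$ as over $R/(x)$.

\section{Sequences of monomials that are forests}

We recall the definitions of [F], and then restate them so that redundant
generators are allowed.

\begin{definition}[leaf, forest, tree]
A facet $F$ of $\Delta$ is a \emph{leaf} if there are no other facets, or
if one of the other facets, say $G$, satisfies $F\cap F'\subseteq F\cap G$
for all facets $F'\neq F$. We call $\Delta$ a \emph{forest} if every
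nonempty set of its facets generates a complex with a leaf. A \emph{tree}
is a connected forest.
\end{definition}

\begin{definition}[forest sequence]\label{sequence}
Let $\Ms$ be square-free monomials, where $q\geq1$; repetitions and the
monomial $1$ are allowed. They form a \emph{forest sequence} if every set
$A\subseteq\{1,\ldots,q\}$ with $|A|\geq2$ contains indices $j\neq l$
such that
$$\gcd(M_j,M_t)\ \text{ divides }\ \gcd(M_j,M_l)
\qquad\text{for all } t\in A\setminus\{j\}.$$
\end{definition}

Intersections of facets correspond to greatest common divisors, so the
facet monomials of a forest form a forest sequence. Reorderings and
nonempty subsequences of a forest sequence are clearly forest sequences.

\begin{lemma}[A redundant term or a free variable]\label{leaf}
A forest sequence with $q\geq2$ terms can be ordered so that one of the
following holds.

\noindent (a) $M_q$ is a multiple of one of $M_1,\ldots,M_{q-1}$.

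\noindent (b) Some variable $x$ divides $M_q$ and no other term, and
$M_1,\ldots,M_{q-1},M_q/x$ is a forest sequence.
\end{lemma}

\begin{proof}
Take $j$ and $l$ as in Definition~\ref{sequence} for $A=\{1,\ldots,q\}$.
Suppose that a variable $x$ divides $M_j$ and no other term. Dividing
$M_j$ by $x$ does not change the greatest common divisor of any two
terms, so (b) holds with $M_j$ placed last. Otherwise each variable of
$M_j$ divides $\gcd(M_j,M_t)$ for some $t\neq j$, and hence divides
$M_l$. As $M_j$ is square-free, it divides $M_l$, and (a) holds with
$M_l$ placed last.
\end{proof}

\section{Depth properties of the Koszul homology of forests}

\begin{definition}[sliding depth]
An ideal of $R=k[\xs]$ with generators $\ff=f_1,\ldots,f_q$ has
\emph{sliding depth} if $\depth\HH_i(\ff;R)\geq n-q+i$ for all $i$.
\end{definition}

The last assertion of the following theorem is the Main Theorem of [F].

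\begin{theorem}[Main Theorem: forests have sliding depth]\label{main}
If $\MM=\Ms$ is a forest sequence in $R=k[\xs]$, then
$$\depth\HH_i(\MM;R)\geq n-q+i\qquad\text{for all } i.$$
In particular, $\F(\Delta)$ has sliding depth for every simplicial tree
$\Delta$.
\end{theorem}

\noindent{\bf Proof of Main Theorem.} Each alternative of
Lemma~\ref{leaf} is matched by a statement about Koszul homology. The
first of these is well known.

\begin{lemma}\label{koszul}
Let $\ff=f_1,\ldots,f_p$ be a sequence in a commutative ring $R$.

\noindent (a) If $h\in(\ff)$, then
$\HH_i(\ff,h;R)\cong\HH_i(\ff;R)\oplus\HH_{i-1}(\ff;R)$ for all $i$.

\noindent (b) If $R=S[x]$ is a polynomial ring over $S$, and
$f_1,\ldots,f_p,g\in S$, then for all $i$ there is an exact sequence of
$R$-modules
\begin{equation}\label{ses}
0\lra \HH_i(\ff,g;R)\lra \HH_i(\ff,xg;R)\lra \HH_i(\ff;S)\lra 0,
\end{equation}
where $x$ acts as zero on the last term.
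\end{lemma}

\begin{proof}
(a) Write $h=\partial c$ with $c\in\KK_1(\ff;R)$. Then $e-c$ is a cycle,
and $\KK(\ff,h;R)$ is the direct sum of the subcomplexes $\KK(\ff;R)$ and
$(e-c)\KK(\ff;R)$.

(b) Consider the $R$-linear maps
$$0\lra\KK(\ff,g;R)\stackrel{\varphi}{\lra}\KK(\ff,xg;R)
\stackrel{\pi}{\lra}\KK(\ff;S)\lra0,$$
where $\varphi(a+eb)=xa+eb$ and $\pi(a+eb)=a|_{x=0}$. This sequence is
exact, because $\KK(\ff;R)=\KK(\ff;S)[x]$. Both maps are chain maps,
since (\ref{diff}) gives
\begin{align*}
\partial\varphi(a+eb)&=x\,\partial a+xgb-e\,\partial b
   =\varphi\,\partial(a+eb),\\
\pi\,\partial(a+eb)&=(\partial a+xgb)|_{x=0}=\partial\,\pi(a+eb).
\end{align*}
Now every cycle of $\KK(\ff;S)$ is also a cycle of $\KK(\ff,xg;R)$, and
$\pi$ sends it to itself. Hence $\pi$ is surjective on homology in every
degree, and the long exact sequence breaks into the
sequences~(\ref{ses}).
\end{proof}

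\noindent{\bf Conclusion of Proof of Main Theorem.} We use induction on
$q+\sum_j\deg M_j$, for all $n$ at once. If $q=1$, the only homology is
$\HH_0=R/(M_1)$, which has depth at least $n-1$. If $q\geq2$, order $\MM$
as in Lemma~\ref{leaf} and put $\ff=M_1,\ldots,M_{q-1}$.

\medskip
\noindent\emph{Case (a).} Here
$\HH_i(\MM;R)\cong\HH_i(\ff;R)\oplus\HH_{i-1}(\ff;R)$ by
Lemma~\ref{koszul}(a). By induction, both summands have depth at least
$$n-(q-1)+(i-1)=n-q+i.$$

\noindent\emph{Case (b).} Write $M_q=xg$, and let $S$ be the polynomial
ring in the $n-1$ variables other than $x$. Then $\ff$ and $g$ lie in
$S$, and both $\ff,g$ and $\ff$ are forest sequences. By induction,
\begin{align*}
\depth\HH_i(\ff,g;R)&\geq n-q+i,\\
\depth\HH_i(\ff;S)&\geq(n-1)-(q-1)+i=n-q+i.
\end{align*}
These are the two ends of~(\ref{ses}), so its middle term $\HH_i(\MM;R)$
has depth at least $n-q+i$. \hfill$\square$

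\begin{example}
Let $\MM=yz,zuv,uvx$ in $R=k[x,y,z,u,v]$. Take $\ff=yz,zuv$ and $g=uv$,
so that $\HH_1(\ff;S)\cong S/(z)$. In the sequence $\ff,g$ the term $zuv$
is redundant, and the other two terms form a regular sequence. Thus
$\HH_1(\ff,g;R)\cong R/(yz,uv)$ by Lemma~\ref{koszul}(a), and
(\ref{ses}) reads
$$0\lra R/(yz,uv)\lra\HH_1(\MM;R)\lra R/(x,z)\lra0.$$
Both ends have depth $3=5-3+1$.
\end{example}

\begin{remark}
The choice of generators for $\F(\Delta)$ does not matter. Over $R_\mm$,
every generating set contains a minimal one, and any two minimal ones
have isomorphic Koszul complexes. Adding a redundant generator preserves
the bound, as in Case~(a).
\end{remark}

The induction yields more than a bound on depth.

\begin{corollary}[Koszul homology of a forest is filtered by polynomial
rings]\label{filtration}
If $\MM=\Ms$ is a forest sequence, then $\HH_i(\MM;R)$ has a finite
filtration whose factors have the form $R/P$, with $P$ generated by at
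most $q-i$ variables. In particular, its projective dimension is at most
$q-i$.
\end{corollary}

\begin{proof}
Repeat the induction. If $q=1$ and, say, $M_1=x_1\cdots x_r$, the chain
$R\supset(x_1)\supset(x_1x_2)\supset\cdots\supset(M_1)$ filters $R/(M_1)$
with factors $R/(x_j)$. In Case~(a), the primes occurring for the two
summands have at most $(q-1)-(i-1)=q-i$ generators. In Case~(b), the left
end of~(\ref{ses}) has a filtration of the required kind. The right end
has factors $S/P'\cong R/(P',x)$, where $P'$ is generated by at most
$q-1-i$ variables.
\end{proof}

\end{document}
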